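\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Extended commonality via Krylov compression:\\ optimal bounds and converses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Lee proved that $t_H(W)+t_H(1-W)\geq p^{e(H)}+(1-p)^{e(H)}$ whenever $H$ is a path or a cycle and $W$ is a real-valued kernel of edge density $p$. We show that this is the first in a sequence of optimal inequalities: the left-hand side does not increase when $W$ is compressed to the span of $1,W1,\dots,W^{n-1}1$. This determines its exact minimum given the first $2n-1$ path densities, and gives the optimal stability constant for odd cycles. The connected graphs satisfying all these inequalities are precisely the paths, cycles and stars.

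We also determine how far the original inequality extends in two classes of graphs. Among non-bipartite graphs, it holds only for odd cycles. Among trees with an odd number of edges, it holds only for paths and stars. For trees with an even number of edges we give a finite combinatorial criterion, which yields infinitely many further examples.
\end{abstract}

\section{Introduction}

A \emph{kernel} is a bounded symmetric measurable function $W:[0,1]^2\to\RR$, and a \emph{graphon} is a kernel with values in $[0,1]$. For a graph $H$, write
\[
t_H(W):=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\prod_{u\in V(H)}dx_u,
\qquad M_H(W):=t_H(W)+t_H(1-W).
\]
Throughout, $H$ has $m\geq1$ edges and no isolated vertices, $P_j$ is the path with $j$ edges, and $p:=t_{K_2}(W)$.

When $W$ is a graphon, $M_H(W)$ is the density of monochromatic copies of $H$ in a 2-edge-colouring, and $H$ is \emph{common} if it is always at least $2^{1-m}$. Goodman~\cite{G59} showed that the triangle is common. Sidorenko~\cite{Sid89,Sid96} did so for all cycles, and he called a graph \emph{convex} if the same bound holds for all kernels. Behague, Morrison, and Noel~\cite{BMN} called $H$ \emph{strongly common} if
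\begin{equation}\label{eq:KL}
M_H(W)\geq p^m+(1-p)^m
\end{equation}
for all graphons. Accordingly, we say that $H$ is \emph{strongly convex} if \eqref{eq:KL} holds for all kernels. Kim and Lee~\cite{KL} proved that paths and cycles are strongly convex.

Our main result strengthens their theorem. Regard $W$ as an operator on $L^2[0,1]$ and let $\Pi_n$ be the orthogonal projection onto the \emph{Krylov space}
\[
V_n(W):=\operatorname{span}\{1,W1,\dots,W^{n-1}1\}.
\]
The compression $W_n:=\Pi_nW\Pi_n$ is a kernel of rank at most $n$. Since $W_1$ is the constant $p$, inequality \eqref{eq:KL} says that $M_H(W)\geq M_H(W_1)$.

\begin{theorem}\label{thm:main}
Let $H$ be connected. Then
\begin{equation}\label{eq:main}
M_H(W)\geq M_H(W_n)
\end{equation}
for every kernel $W$ and every $n\geq1$ if and only if $H$ is a path, a cycle or a star. Moreover, if $H$ is a path or a cycle, then $M_H(W_n)$ is the minimum of $M_H(U)$ over all kernels $U$ with $t_{P_j}(U)=t_{P_j}(W)$ for $1\leq j\leq 2n-1$.
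\end{theorem}

The case $n=2$ already gives the optimal stability constant for odd cycles. For each fixed density $p\in[0,1]$ other than $1/2$, it exceeds the constant in~\cite{KL} by a factor exponential in $m$; see Section~\ref{sec:stability}. A different refinement for odd cycles was found recently by Im, Kim, and Yang~\cite{IKY}, who add $t_{P_{m-1}}(1-W)-(1-p)^{m-1}$ to the right-hand side of \eqref{eq:KL} for graphons with $p\geq2/3$. Theorem~\ref{thm:main} places no restriction on the values or the density of $W$.

\medskip

We next ask which other graphs satisfy \eqref{eq:KL} itself. Chen and Ma~\cite{CM} showed that the triangle is the only strongly common graph of girth three. Versteegen~\cite{V} extended this to every odd girth and raised the case of even girth. For kernels, we settle all non-bipartite graphs, whatever their girth.

\begin{theorem}\label{thm:nonbip}
Suppose that $H$ is not bipartite, or that $m$ is odd and $H$ has no leaves. Then $H$ is strongly convex if and only if it is an odd cycle.
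\end{theorem}

The answer for trees needs some notation. The \emph{branches} of a tree $F$ at a vertex $v$ are the components of $F-v$, each rooted at its neighbour of $v$. Let $\alpha(F,v)$ be the vector, indexed by isomorphism classes of rooted trees, that counts these branches. We call it a \emph{vector of $F$}, and say that it is \emph{even} if all its entries are even. In particular, the only vector of $K_1$ is $0$. A family $\cF$ of trees \emph{covers} $F$ if some vector of $F$ is a convex combination of even vectors of members of $\cF\setminus\{F\}$.

\begin{theorem}\label{thm:trees}
Let $T$ be a tree with $m\geq1$ edges.
\begin{enumerate}[\rm(i)]
\item If $m$ is odd, then $T$ is strongly convex if and only if it is a path or a star. For every other such tree, $M_T$ is unbounded below.
\item If $m$ is even, then $T$ is strongly convex if and only if there is a family of trees with at most $m$ edges that contains $K_1$, $K_2$ and $T$ and covers each of its members other than $K_1$ and $T$.
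\end{enumerate}
\end{theorem}

Part (i) also determines the trees with an odd number of edges that are convex in Sidorenko's sense. The condition in (ii) is a finite check: starting from all trees with at most $m$ edges, repeatedly discard an uncovered tree other than $K_1$ and $T$, and see whether $K_2$ survives. It holds, for example, for every ball in a regular tree of even degree (Corollary~\ref{cor:layers}). We shall see that, for even $m$, strong convexity means that $t_T(W)\geq p^m$ for all kernels. Conlon and Lee~\cite{CL} studied the more demanding property that a graph dominates \emph{all} its subgraphs in this way, and S.~Chen~\cite{C} showed that the only trees with that property are $K_2$, even paths and even stars.

These results suggest that paths, cycles and stars might be the only connected strongly convex graphs with an odd number of edges. This is false.

\begin{proposition}\label{prop:K24}
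The graph $K_{2,4}-e$ is strongly convex. For every sufficiently large even $n$, the graph $K_{2,n}-e$ is not.
\end{proposition}

Thus the hypothesis on leaves in Theorem~\ref{thm:nonbip} is needed. We do not obtain a classification of all strongly convex graphs. The connected graphs left undecided are bipartite, contain a cycle, and have either a leaf or an even number of edges. The strongly convex ones among them include every connected norming graph in the sense of Hatami~\cite{H}.

\medskip

The proof of Theorem~\ref{thm:main} combines the error formula for Gauss quadrature, whose link with Krylov spaces is classical~\cite{GM}, with the positivity of complete homogeneous symmetric polynomials, which Kim and Lee brought to this problem. For Theorem~\ref{thm:nonbip} we use weights that sort vertices by degree, an idea of Antol\'in Camarena, Cs\'oka, Hubai, Lippner, and Lov\'asz~\cite{ACHLL}. Theorem~\ref{thm:trees} rests on a moment problem for tree densities. Its convexity condition is in the spirit of the work of Blekherman, Rinc\'on, Sinn, Vinzant, and Yu~\cite{BRSVY} on tropicalised moment cones.

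\section{Preliminaries}\label{sec:prelim}

Deleting an edge does not delete its ends. Define
\[
D_H(W):=\sum_{e\in E(H)}t_{H-e}(W)=\frac{d}{dc}\,t_H(W+c)\Big|_{c=0}.
\]
For real $a\neq0$ and $c$, induction on $n$ gives $V_n(aW+c)=V_n(W)$. Hence $(aW+c)_n=aW_n+c$, which allows us to remove the complement from \eqref{eq:main}.

\begin{lemma}\label{lem:criterion}
Fix $n$. Let $\Phi=t_H$ if $m$ is even and $\Phi=D_H$ if $m$ is odd. Then \eqref{eq:main} holds for all kernels if and only if $\Phi(W)\geq\Phi(W_n)$ for all kernels. In particular, $H$ is strongly convex if and only if, for all kernels,
\[
t_H(W)\geq p^m\quad(m\text{ even}),\qquad\qquad D_H(W)\geq mp^{m-1}\quad(m\text{ odd}).
\]
\end{lemma}

\begin{proof}
For $\eps>0$, homogeneity gives
\begin{equation}\label{eq:scale}
\eps^mM_H(W/\eps)=
\begin{cases}
t_H(W)+t_H(W-\eps)&\text{if $m$ is even,}\\[2pt]
\int_0^\eps D_H(W-s)\,ds&\text{if $m$ is odd.}
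\end{cases}
\end{equation}
Apply this to $W$ and $W_n$. Taking $\eps=1$ proves sufficiency. Letting $\eps\to0$, after dividing by $\eps$ in the odd case, proves necessity.
\end{proof}

\begin{lemma}\label{lem:leaves}
Suppose that $D_H(W)\geq0$ for all kernels, and let $E'$ be the set of edges of $H$ that contain the largest number of leaves. Then $\sum_{e\in E'}t_{H-e}(W)\geq0$ for all kernels.
\end{lemma}

\begin{proof}
Rescale the domain of $W$ to $[0,\eps]^2$ and extend by zero. This multiplies $t_{H-e}(W)$ by $\eps^{|V(H)|-i}$, where $i$ is the number of leaves in $e$. Now let $\eps\to0$.
\end{proof}

Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$, with $h_k=0$ for $k<0$. If $Z_1,\dots,Z_r$ are independent exponential random variables of mean one, then $\EE Z_i^j=j!$, and so
\begin{equation}\label{eq:exp}
h_k(x_1,\dots,x_r)=\frac1{k!}\,\EE(x_1Z_1+\dots+x_rZ_r)^k
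\end{equation}
for $k\geq0$, as in~\cite{Bar,KL}. This implies Hunter's theorem~\cite{Hun} that $h_k\geq0$ for even $k$. For a possibly empty tuple $\mathbf y$, we have $h_k(x,\mathbf y)=h_k(a,\mathbf y)+(x-a)h_{k-1}(x,a,\mathbf y)$. Iterating, for fixed $a_1,\dots,a_r$ and $\mathbf y$ there is a polynomial $q$ of degree less than $r$ such that
\begin{equation}\label{eq:newton}
h_k(x,\mathbf y)=q(x)+h_{k-r}(x,a_1,\dots,a_r,\mathbf y)\prod_{i=1}^r(x-a_i).
\end{equation}

Finally, let $X_W$ be a random variable distributed according to the spectral measure of $W$ at the unit vector $1$. Then $t_{P_j}(W)=\langle1,W^j1\rangle=\EE X_W^j$. We also use the identity $t_{C_m}(W)=\tr W^m$; see~\cite[Section~7.5]{L}. We write $f\otimes g$ for the function $(x,y)\mapsto f(x)g(y)$.

\section{Proof of the main theorem}

Since $W_n^i1=W^i1$ for $i<n$, we have
\begin{equation}\label{eq:moments}
t_{P_j}(W_n)=t_{P_j}(W)\qquad\text{for }0\leq j\leq2n-1.
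\end{equation}
Moreover, $X_{W_n}$ takes at most $n$ values, because $1$ lies in the $W_n$-invariant space $V_n(W)$. These two facts give the following comparison.

\begin{lemma}\label{lem:gauss}
For every even $k$ and every real tuple $\mathbf y$, we have $\EE h_k(X_W,\mathbf y)\geq\EE h_k(X_{W_n},\mathbf y)$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_n$ include all the values of $X_{W_n}$, and apply \eqref{eq:newton} with each $a_i$ listed twice. By \eqref{eq:moments}, $\EE q(X_W)=\EE q(X_{W_n})$. The remainder
\[
h_{k-2n}(x,a_1,a_1,\dots,a_n,a_n,\mathbf y)\prod_{i=1}^n(x-a_i)^2
\]
is nonnegative on $\RR$ and vanishes at every value of $X_{W_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first verify the condition in Lemma~\ref{lem:criterion} for paths and cycles. For even paths and odd cycles, it follows from Lemma~\ref{lem:gauss}, since $t_{P_m}(W)=\EE X_W^m$ and $D_{C_m}(W)=m\,\EE X_W^{m-1}$. For odd paths,
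\[
D_{P_m}(W)=\sum_{i+j=m-1}t_{P_i}(W)t_{P_j}(W)=\EE h_{m-1}(X,X'),
\]
where $X$ and $X'$ are independent copies of $X_W$. We apply Lemma~\ref{lem:gauss} to each variable in turn. For even cycles, let $(\psi_i)$ be an orthonormal basis of $V_n(W)$ consisting of eigenvectors of $W_n$. Jensen's inequality gives
\[
\tr W_n^m=\sum_i\langle\psi_i,W\psi_i\rangle^m\leq\sum_i\langle\psi_i,W^m\psi_i\rangle\leq\tr W^m.
\]

If $H$ is a star, then $M_H(W)=\int d^m+(1-d)^m$, where $d=W1$. For $n\geq2$ we have $W_n1=d$, so \eqref{eq:main} is an equality. For $n=1$ it follows from the convexity of $x^m+(1-x)^m$, which is an even polynomial in $x-1/2$ with nonnegative coefficients.

Next, let $H$ be a path or a cycle, and let $U$ have the same first $2n-1$ path densities as $W$. The map $W^i1\mapsto U^i1$, for $0\leq i<n$, extends to an isometry $V_n(W)\to V_n(U)$. It fixes $1$ and carries $W_n$ to $U_n$, and hence $1-W_n$ to $1-U_n$. Therefore $M_H(U)\geq M_H(U_n)=M_H(W_n)$. By \eqref{eq:moments}, the choice $U=W_n$ is allowed, so this is the minimum.

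For the converse, suppose that $H$ is connected and is not a path, a cycle or a star. Then some edge joins a vertex of degree at least three to a vertex of degree at least two. Four edges witness this, so if $m$ is odd, then some $H-e$ has such an edge too. Let $\phi(x)=x-1/2$, and choose a polynomial $\psi$ for which $\int_0^1\psi(x)x^j\,dx$ is $0$ for $j=0,1$ and $1$ for $2\leq j\leq m$. Put
\[
W(x,y)=xy-\eps\big(\phi(x)\psi(y)+\psi(x)\phi(y)\big).
\]
Then $W1=x/2$ and $\psi\perp V_2(W)$, so $W_2(x,y)=xy$. For $F\subseteq H$, the derivative of $t_F(W)$ at $\eps=0$ is
\[
-\sum_{(u,v)}c_{uv}\int_0^1\phi(x)x^{\deg_F(u)-1}\,dx\int_0^1\psi(x)x^{\deg_F(v)-1}\,dx,
\]
where $(u,v)$ ranges over ordered pairs of adjacent vertices and each $c_{uv}>0$. Every summand is nonnegative, and it is positive if $\deg_F(u)\geq2$ and $\deg_F(v)\geq3$. Thus $\Phi(W)<\Phi(W_2)$ for small $\eps>0$, and Lemma~\ref{lem:criterion} shows that \eqref{eq:main} fails for some kernel when $n=2$.
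\end{proof}

\section{Non-bipartite graphs}

Odd cycles are strongly convex, so it remains to prove the other direction of Theorem~\ref{thm:nonbip}. In this section, $H$ is a strongly convex graph that satisfies its hypothesis and is not a cycle. We aim for a contradiction.

\begin{lemma}\label{lem:noleaf}
The number $m$ is odd and $H$ has no leaves.
\end{lemma}

\begin{proof}
We may assume that $H$ is not bipartite. Split $[0,1]$ into two halves, and let $U_\delta$ be $1$ between the halves and $\delta$ inside them. Then $t_F(U_\delta)$ is the average of $\delta^k$ over all 2-colourings of $V(F)$, where $k$ counts the monochromatic edges. As $t_H(U_0)=0$ and $U_0$ has density $1/2$, Lemma~\ref{lem:criterion} shows that $m$ is odd and that $D_H(U_0)>0$. Hence $H-e_0$ is bipartite for some edge $e_0$.

If $e$ is a pendant edge, then $H-e$ is not bipartite, but it has a 2-colouring with exactly one monochromatic edge. Thus $t_{H-e}(U_\delta)=c_e\delta+O(\delta^2)$ with $c_e>0$. If $H$ had a leaf, a small negative $\delta$ would contradict Lemma~\ref{lem:leaves}.
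\end{proof}

The first kernel in the next proof is the one used by Versteegen~\cite{V}. The second is a standard obstruction to odd degrees; compare~\cite[Lemma~5.3]{C}.

\begin{lemma}\label{lem:twoodd}
The graph $H$ is triangle-free. It has exactly two vertices of odd degree, and they are adjacent.
\end{lemma}

\begin{proof}
Let $\chi$ be $1$ on one half of $[0,1]$ and $-1$ on the other. Then $t_H(c+\lambda\chi\otimes\chi)=\sum_G\lambda^{e(G)}c^{m-e(G)}$, where $G$ ranges over the spanning subgraphs with all degrees even. Lemma~\ref{lem:criterion} therefore gives
\[
D_H(1+\lambda\chi\otimes\chi)-m=\sum_{G:\,e(G)>0}(m-e(G))\lambda^{e(G)}\geq0\qquad\text{for all }\lambda\in\RR.
\]
The girth $g$ of $H$ is less than $m$, so the lowest term of this polynomial has degree $g$. Hence $g$ is even. If all degrees in $H$ were even, then the highest term would come from the complements of shortest cycles and would have odd degree $m-g$, which is impossible. So $H$ has at least two vertices of odd degree.

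No nonzero odd polynomial is bounded above, so the convex hull of the points $(s,s^3,\dots,s^m)$, $s\in\RR$, is the whole space. Thus there is a step function $f$ with $\int f=1$ and $\int f^j=0$ for all odd $j$ with $3\leq j\leq m$. We have $t_F(f\otimes f)=\prod_{x\in V(F)}\int f^{\deg_F(x)}$ and $D_H(f\otimes f)\geq m$. It follows that some $H-e$ has no vertex of odd degree at least three. Since $H$ has no leaves, every vertex of odd degree is an end of $e$.
\end{proof}

Let $u$ and $v$ be these two vertices, with degrees $a$ and $b$, where $3\leq a\leq b$. It is now convenient to drop the normalisation. Given finitely many \emph{types} $i$ with masses $\mu_i>0$ and a symmetric real matrix $A$, put
\[
\hom(F):=\sum_{\tau}\prod_{x\in V(F)}\mu_{\tau(x)}\prod_{xy\in E(F)}A_{\tau(x)\tau(y)},
\]
where $\tau$ ranges over all assignments of types to vertices. This is $(\sum_i\mu_i)^{|V(F)|}$ times the density of $F$ in a step kernel. Since $D_H\geq0$, we have
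\begin{equation}\label{eq:hom}
\sum_{e\in E(H)}\hom(H-e)\geq0.
\end{equation}

\begin{lemma}\label{lem:degrees}
Every vertex other than $u$ and $v$ has degree greater than $a$. Every neighbour of $u$ other than $v$ has degree greater than $b$.
\end{lemma}

\begin{proof}
Let $j$ be the minimum degree of $H$, and let $k$ be the least degree of a neighbour of a vertex of degree $j$. As $u$ and $v$ are the only vertices of odd degree, it suffices to show that $(j,k)=(a,b)$.

Take the types $0,1,\dots,m$, and let $s\mapsto\beta_i+\gamma_is$ be the tangent to $s\mapsto3^{-s}$ at $i$. For a symmetric matrix $\kappa$, set $\mu_i=N^{\beta_i}$ and $A_{ii'}=N^{\gamma_i+\gamma_{i'}}\kappa(i,i')$. By strict convexity, the assignment $\tau=\deg_F$ is the only one that gives the largest power of $N$. Thus, as $N\to\infty$,
\[
\hom(F)=N^{\sum_x3^{-\deg_F(x)}}\big(\kappa(F)+o(1)\big),
\qquad\text{where }\kappa(F):=\prod_{xy\in E(F)}\kappa(\deg_Fx,\deg_Fy).
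\]
Deleting an edge $xy$ of $H$ raises the exponent by $2(3^{-\deg x}+3^{-\deg y})$. This is largest exactly on the set $E'$ of edges whose ends have degrees $j$ and $k$. Hence \eqref{eq:hom} gives $\sum_{e\in E'}\kappa(H-e)\geq0$.

If $(j,k)\neq(a,b)$, then one of the following holds for all $e\in E'$.
\begin{itemize}
\item $j=k<a$. Then $uv$ is the only edge of $H-e$ whose ends have degrees $a$ and $b$. Let $\kappa$ be $-1$ at $(a,b)$ and $(b,a)$, and $1$ elsewhere.
\item $j<k$ and $j<a$. Then $H-e$ has exactly one vertex of the odd degree $r=j-1$.
\item $j=a$ and $k<b$. Then $H-e$ has exactly one vertex of the odd degree $r=b$.
\end{itemize}
In the last two cases, let $\kappa(i,i')=-1$ if exactly one of $i,i'$ equals $r$, and $\kappa(i,i')=1$ otherwise. In every case $\kappa(H-e)=-1$ for all $e\in E'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonbip}]
Take three types with masses $1$, $\eta^{1-b}$ and $\Lambda\eps^{1-a}$, and let
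\[
A=\begin{pmatrix}1&\eta&\eps\\ \eta&\eta^2&-K\eta\eps\\ \eps&-K\eta\eps&\eps^2\end{pmatrix},
\qquad K=\eta^{-3/2}.
\]
A vertex of degree $d$ then contributes $1$, $\eta^{d-b+1}$ or $\Lambda\eps^{d-a+1}$ according to its type. Each edge between types 2 and 3 contributes a further factor $-K$. All degrees in $H-e$ are at least $a-1$. We first let $\eps\to0$, so that only vertices of degree $a-1$ can have type 3. We then let $\eta\to0$, noting that $K\eta\to\infty$ and $K\eta^2\to0$.

Suppose that $a<b$. By Lemma~\ref{lem:degrees}, only $u$ can have type 3, and only when $u\in e$. The coefficient of $\Lambda$ in \eqref{eq:hom} must be nonnegative. Up to a positive factor from the non-neighbours of $u$, it equals
\[
\sum_{w\in N(u)}\big(1+\eta^{\deg w-b}\big)\prod_{x\in N(u)\setminus\{w\}}\big(1-K\eta^{\deg x-b+1}\big).
\]
By Lemma~\ref{lem:degrees}, the term with $w=v$ tends to $2$, while each other term is $(1-K\eta)(1+o(1))$. So the sum tends to $-\infty$, a contradiction.

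Suppose that $a=b$, and take $\Lambda=1$. If $e$ avoids $u$ and $v$, then $\hom(H-e)\to1$. If $e=uv$, then every other vertex has degree at least $a+1$ and, as $H$ is triangle-free, is adjacent to at most one of $u$ and $v$. Giving such a vertex type 2 therefore costs a factor of at most $K\eta^2$ in absolute value, and $\hom(H-e)\to9$. Finally, let $e=uw$ with $w\neq v$. The assignments in which $u$ has type 1 or 2 contribute $2+o(1)$. Those in which $u$ has type 3 contribute $(1-K\eta)(1+o(1))$, the first factor coming from $v$. Thus $\hom(H-e)\to-\infty$, and the same holds for $e=vw$ with $w\neq u$. This again contradicts \eqref{eq:hom}.
\end{proof}

\section{Trees}

A vector $\alpha=\alpha(F,v)$ determines $F$, and $e(F)=\sum_S(e(S)+1)\alpha_S$ is linear in $\alpha$. Given a kernel $W$ and a rooted tree $S$, let $f_S(x)$ be the density of $S$ with its root fixed at $x$, and put $g_S=Wf_S$. Writing $g^\alpha=\prod_Sg_S^{\alpha_S}$, we have
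\begin{equation}\label{eq:tree}
f_{(F,v)}=g^{\alpha(F,v)}\qquad\text{and}\qquad t_F(W)=\int g^{\alpha(F,v)}.
\end{equation}

Call $v$ \emph{central} if at least two branches at $v$ have the maximum height $h$ among the branches at $v$. In that case $F$ has diameter $2h+2$, and otherwise its diameter is at most $2h+1$. A central vertex is the midpoint of every longest path, so it is unique, and it exists exactly when the diameter is positive and even. Every nonzero even vector belongs to a central vertex.

\begin{lemma}\label{lem:uncovered}
Let $\cF$ be a finite family of trees, not all equal to $K_1$.
\begin{enumerate}[\rm(a)]
\item Some member with the largest number of edges is not covered by $\cF$.
\item Suppose that all members have the same number of edges. Then some member of largest diameter is not covered by $\cF$. If $|\cF|\geq2$, then at least two members are not covered by $\cF$.
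\end{enumerate}
\end{lemma}

\begin{proof}
By linearity, a member with the largest number of edges can be covered only by using members with the same number of edges. So it suffices to prove (b).

Suppose that $F\in\cF$ is covered at the vertex $v$, and let $S$ be a branch at $v$ of maximum height $h$. We claim that $v$ is central if $F$ has the largest or the smallest diameter in $\cF$. One of the even vectors used involves $S$, so its tree has diameter at least $2h+2$. This proves the claim for the largest diameter. If $v$ is not central, then $\alpha(F,v)_S=1$, so one of the even vectors used does not involve $S$. That vector is nonzero and involves only other branches at $v$, whose maximum height is some $h'<h$. Its tree has diameter at most $2h'+2$, whereas $F$ has diameter at least $h+h'+2$. This proves the claim for the smallest diameter.

Let $Q$ be the convex hull of the central vectors of the members of $\cF$. By the claim, a member of largest or smallest diameter is uncovered if its diameter is odd or its central vector is a vertex of $Q$. If the largest diameter is $2h+2$, then some vertex of $Q$ involves a branch of height $h$, and so belongs to a member of largest diameter. If the smallest diameter is $2h+2$, then the points of $Q$ that involve no branch of height greater than $h$ form a nonempty face, whose vertices belong to members of smallest diameter.

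Hence there is an uncovered member of each extreme diameter. If these diameters coincide and $|\cF|\geq2$, then either they are odd and all members are uncovered, or they are even and $Q$ has at least two vertices.
\end{proof}

We now construct kernels with prescribed tree densities. Take a variable $z_S$ for each rooted tree $S$. For a finite family $\cF$ containing $K_1$, let $\cN(\cF)$ be the cone of nonnegative polynomials all of whose exponents are vectors of members of $\cF$. A function $y:\cF\to\RR$ defines a linear functional $L_y$ by $L_y(z^{\alpha(F,v)})=y(F)$. Call $y$ \emph{positive} if $L_y(P)>0$ for every nonzero $P\in\cN(\cF)$.

\begin{lemma}\label{lem:extend}
Let $y$ be positive on $\cF$, and let $F\notin\cF$ be a tree not covered by $\cF$. Then every sufficiently large value of $y(F)$ makes $y$ positive on $\cF\cup\{F\}$. If $F$ has no even vector, then every real value does.
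\end{lemma}

\begin{proof}
Let $P\in\cN(\cF\cup\{F\})$. The vertices of the Newton polytope of a nonnegative polynomial are even and have positive coefficients; see~\cite{R}. If $F$ has no even vector, it follows that no vector of $F$ is an exponent of $P$, and we are done.

Suppose that $\alpha(F,c)$ is even, and let $h$ be the maximum height of a branch at $c$. At a vertex $v\neq c$, the branch containing $c$ has height greater than $h$, and the others have height less than $h$. So a convex combination of nonnegative vectors that equals $\alpha(F,v)$ cannot use $\alpha(F,c)$. Since $F$ is not covered, $\alpha(F,v)$ is not an exponent of $P$. Also, if $\alpha(F,c)$ is an exponent of $P$, then it is a vertex of the Newton polytope, again because $F$ is not covered. Its coefficient $\gamma(P)$ is therefore nonnegative.

Thus $L_y(P)=L'(P)+\gamma(P)y(F)$, where $L'$ does not depend on $y(F)$, and $L'(P)>0$ whenever $P\neq0$ and $\gamma(P)=0$. The lemma follows by compactness of the unit sphere of $\cN(\cF\cup\{F\})$.
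\end{proof}

Let $\cT_k$ be the family of all trees with at most $k$ edges.

\begin{lemma}\label{lem:realise}
If $y$ is positive on $\cT_{2k-1}$ and $y(K_1)=1$, then some kernel $W$ satisfies $t_F(W)=y(F)$ for all $F\in\cT_k$.
\end{lemma}

\begin{proof}
The cone $\cN(\cT_{2k-1})$ is dual to the convex cone generated by the point evaluations. By positivity, $L_y$ lies in the interior of the closure of the latter cone, and hence in the cone itself. As $y(K_1)=1$, there are step functions $G_S$ on $[0,1]$ with $\int G^{\alpha(F,v)}=y(F)$ for all $F\in\cT_{2k-1}$ and $v\in V(F)$.

Below, $R$ and $S$ range over rooted trees with at most $k-1$ edges. Let $\alpha(S)$ be the vector of $S$ at its root, and put $J_S=G^{\alpha(S)}$. The functions $J_S$ are linearly independent, because
\[
\int\Big(\sum_Sc_SJ_S\Big)^2=L_y\Big(\Big(\sum_Sc_Sz^{\alpha(S)}\Big)^2\Big)>0
\]
unless all $c_S$ vanish. Moreover, $\langle G_S,J_R\rangle=\langle G_R,J_S\rangle$, since both equal the value of $y$ on the tree obtained by joining the roots of $R$ and $S$ by an edge. Choose step functions $\phi_S$ with $\langle\phi_S,J_R\rangle=\delta_{SR}$, and set
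\[
W=\sum_S(G_S\otimes\phi_S+\phi_S\otimes G_S)-\sum_{S,R}\langle G_S,J_R\rangle\,\phi_S\otimes\phi_R.
\]
This is a kernel, and $WJ_S=G_S$ for every $S$. Induction using \eqref{eq:tree} gives $f_S=J_S$ and $g_S=G_S$. Hence $t_F(W)=y(F)$ for all $F\in\cT_k$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $\cP,\cQ\subseteq\cT_k$ be disjoint, with $K_1\in\cP$. Then at least one of the following holds.
\begin{enumerate}[\rm(A)]
\item Some family $\cF$ with $\cP\cup\cQ\subseteq\cF\subseteq\cT_k$ covers each of its members outside $\cP$.
\item There are $F\in\cQ$ and a collection of kernels on which the density of every other member of $\cP\cup\cQ$ is constant, while $t_F$ takes all sufficiently large values. If $F$ has no even vector, then $t_F$ takes all real values.
\end{enumerate}
\end{proposition}

\begin{proof}
Starting from $\cT_{2k-1}$, delete one tree at a time, always choosing a tree not covered by the current family. By Lemma~\ref{lem:uncovered}(a), we can first reach $\cT_k$. Continue by deleting trees outside $\cP$. If this becomes impossible before a member of $\cQ$ is deleted, then (A) holds.

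Otherwise, let $F$ be the first member of $\cQ$ to be deleted. From then on, allow members of $\cP$ to be deleted too, and use Lemma~\ref{lem:uncovered}(a) to continue until only $K_1$ is left. Set $y(K_1)=1$ and restore the trees in reverse order, extending $y$ by Lemma~\ref{lem:extend}. All other members of $\cP\cup\cQ$ receive their values before $F$ does. Each admissible choice of $y(F)$ extends to a positive function on $\cT_{2k-1}$, so Lemma~\ref{lem:realise} gives (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}{\rm(ii)}]
If $T$ is strongly convex, apply Proposition~\ref{prop:dichotomy} with $\cP=\{K_1,T\}$, $\cQ=\{K_2\}$ and $k=m$. The inequality $t_T(W)\geq p^m$ rules out (B), and (A) is the required condition.

Conversely, let $\cF$ be a family as in the statement. Then $T$ has an even vector, since otherwise $\cF\setminus\{T\}$ would contradict Lemma~\ref{lem:uncovered}(a). In particular, $t_T(W)\geq0$ by \eqref{eq:tree}. To prove $t_T(W)\geq p^m$, we may assume that $p\neq0$ and scale $W$ so that
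\[
\max_{F\in\cF\setminus\{K_1\}}|t_F(W)|^{1/e(F)}=1.
\]
Let $\cF'$ consist of the members $F$ with $|t_F(W)|=1$. If a vector of $F$ is a convex combination, with weights $\lambda_i>0$, of even vectors of trees $F_i$, then \eqref{eq:tree} and H\"older's inequality give
\[
|t_F(W)|\leq\prod_it_{F_i}(W)^{\lambda_i}.
\]
It follows that $\cF'$ covers each of its members other than $K_1$ and $T$. Lemma~\ref{lem:uncovered}(a) now forces $T\in\cF'$. Hence $t_T(W)=1\geq p^m$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}{\rm(i)}]
Paths and stars are strongly convex by Theorem~\ref{thm:main}, so let $m\geq3$. If $D_T(W)<0$ for some $W$, then \eqref{eq:scale} gives $M_T(W/\eps)\to-\infty$ as $\eps\to0$. It therefore suffices to show that $T$ is a path or a star whenever $D_T$ is nonnegative.

By Lemma~\ref{lem:leaves}, $\sum_\ell t_{T-\ell}(W)\geq0$ for all $W$, where $\ell$ ranges over the leaves. Let $\cS$ be the family of trees $T-\ell$ that have an even vector, and let $\cQ$ consist of the other trees $T-\ell$. Apply Proposition~\ref{prop:dichotomy} with $\cP=\cS\cup\{K_1\}$ and $k=m-1$. Alternative (B) is impossible, so (A) provides a family $\cF$. Let $\cF'$ consist of its members with exactly $m-1$ edges. Then $\cF'$ contains every $T-\ell$ and, by linearity of the number of edges, covers each of its members outside $\cS$.

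Suppose that $T$ has odd diameter. If $T$ is not a path, then some $T-\ell$ has the same diameter as $T$, while every member of $\cS$ has even, and hence smaller, diameter. This contradicts Lemma~\ref{lem:uncovered}(b).

Suppose that $T$ has even diameter and central vertex $c$. Deleting a leaf lowers the diameter by at most one. So if $T-\ell\in\cS$, then $T-\ell$ has the same diameter and central vertex as $T$, and $\alpha(T-\ell,c)$ is even. Let $S$ be the branch at $c$ that contains $\ell$. The odd entries of $\alpha(T,c)$ are then exactly those at $S$ and, unless $S$ is a single vertex, at $S-\ell$. Thus $\alpha(T,c)$ determines $S$ and $T-\ell$ up to isomorphism, and $|\cS|\leq1$.

By Lemma~\ref{lem:uncovered}(b), $\cF'$ has only one member, which lies in $\cS$. The preceding paragraph therefore applies to every leaf, so all branches at $c$ are isomorphic to $S$. Then $\alpha(T,c)$ has only one nonzero entry, which forces $S$ to be a single vertex. Hence $T$ is a star.
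\end{proof}

The criterion gives explicit examples far from paths and stars.

\begin{corollary}\label{cor:layers}
Let $d_1,\dots,d_h$ be positive even integers with $d_{i-1}\leq d_{i+1}$ for $2\leq i\leq h-1$. Let $T$ be the rooted tree of height $h$ in which, for $1\leq i\leq h$, every vertex at distance $h-i$ from the root has degree $d_i$. Then $T$ is strongly convex.
\end{corollary}

\begin{proof}
Let $T_i$ be the tree defined by $d_1,\dots,d_i$, and let $\alpha_i$ be its vector at the root, which is even. For $1\leq i<h$, the vector of $T_i$ at a neighbour of the root is
\[
\frac1{d_{i+1}}\,\alpha_{i+1}+\Big(1-\frac1{d_{i-1}}\Big)\alpha_{i-1},
\]
with the second term omitted when $i=1$. The coefficients sum to at most one, and the remaining weight can be put on the zero vector of $K_1$. The vector of $K_2$ is $\alpha_1/d_1$. So Theorem~\ref{thm:trees}(ii) applies to $\{K_1,K_2,T_1,\dots,T_h\}$.
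\end{proof}

\section{Complete bipartite graphs minus an edge}

\begin{proof}[Proof of Proposition~\ref{prop:K24}]
Let $H=K_{2,4}-e$. Put $d=W1$ and $\rho(x,y)=\int W(x,z)W(y,z)\,dz$. Then $t_H(W)=\iint\rho(x,y)^3d(x)$. Differentiating along $W+c$ and symmetrising gives
\[
D_H(W)=\iint\rho(x,y)^3+\tfrac32\rho(x,y)^2\big(d(x)+d(y)\big)^2.
\]
We must show that $D_H(W)\geq7p^6$. By continuity and homogeneity, we may assume that $p=1$.

The kernels $\rho$ and $\rho-d\otimes d$ are positive semidefinite. By the Schur product theorem, so are the pointwise products $\rho^2(\rho-d\otimes d)$ and $\rho^2-d^2\otimes d^2$. The first of these gives
\[
D_H(W)\geq\iint\rho(x,y)^2\,w(d(x),d(y)),\qquad\text{where }w(s,t)=\tfrac32(s+t)^2+st.
\]
Define $u=(u_1,u_2):\RR\to\RR^2$ by
\[
u(s)=\begin{cases}
(0,-1)&s<-4,\\
(-1/7,-1/7)&-4\leq s<0,\\
(1,0)&0\leq s\leq4/3,\\
(48/49,1/7)&s>4/3.
\end{cases}
\]
We claim that $w(s,t)\geq7|st|\langle u(s),u(t)\rangle$. If $st\geq0$, this holds because $w\geq7st$ and $\|u\|\leq1$. If $s<-4$ and $0<t\leq4/3$, then the inner product is zero, and $t\leq|s|/3$ gives $w\geq\frac23s^2-\frac13s^2\geq0$. In the remaining cases with $s<0<t$, the inner product is at most $-1/7$ and $w\geq-|st|$.

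Put $\phi_i=|d|\,u_i(d)$. The claim and the positive semidefiniteness of $\rho^2-d^2\otimes d^2$ yield
\[
D_H(W)\geq7\sum_{i=1}^2\iint\rho(x,y)^2\phi_i(x)\phi_i(y)\geq7\Big(\int|d|^3u_1(d)\Big)^2.
\]
Finally, $|s|^3u_1(s)\geq3s-2$ for all $s$. This is clear for $s<-4$. On $[-4,0)$ we have $s^3/7\geq16s/7\geq3s$, and on $[0,4/3]$ we have $s^3-3s+2=(s-1)^2(s+2)\geq0$. On $[4/3,\infty)$, the function $\frac{48}{49}s^3-3s+2$ is increasing and starts positive. Hence $\int|d|^3u_1(d)\geq3p-2=1$, as required.

Now let $H=K_{2,k+1}-e$ with $k$ odd, so that $m=2k+1$. Let $f$ equal $s=-1-k^{-1/2}$ on a set of measure $\eps$ and $1$ elsewhere. Write $a_j=\int f^j=1+\eps(s^j-1)$. For $W=f\otimes f$,
\[
D_H(W)-mp^{m-1}=a_k^2a_2^k+k(a_k^2+a_{k-1}a_{k+1})a_2^{k-1}a_1^2-(2k+1)a_1^{4k}.
\]
This vanishes at $\eps=0$, where its derivative is
\[
s^{k-1}\big(k(1+s)^2+2s\big)+O(k^2)\leq-(1+k^{-1/2})^{k-1}+O(k^2).
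\]
The last expression is negative for large $k$, so $H$ is not strongly convex by Lemma~\ref{lem:criterion}.
\end{proof}

\section{Stability}\label{sec:stability}

Let $\sigma^2=t_{P_2}(W)-p^2$ be the variance of the degree function $W1$. The stability argument in~\cite[Section~4]{KL} shows that the two sides of \eqref{eq:KL} differ by at least $m2^{3-m}\sigma^2$ when $H=C_m$. For odd cycles, Theorem~\ref{thm:main} gives the best constant at every density.

\begin{theorem}\label{thm:stability}
Let $m\geq3$ be odd and put $c_m(p)=m\min_{z\in\RR}h_{m-3}(z,p,p-1)$. Then every kernel $W$ satisfies
\[
M_{C_m}(W)\geq p^m+(1-p)^m+c_m(p)\,\sigma^2,
\]
and for no $p$ can $c_m(p)$ be replaced by a larger number. Moreover, $c_m(p)=c_m(1-p)\geq mp^{m-2}/2$ for $1/2\leq p\leq1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $\sigma>0$ and replace $W$ by $W_2$, which has the same degree function. In the orthonormal basis $1,(W1-p)/\sigma$, the kernels $W$ and $W-1$ have matrices
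\[
B=\begin{pmatrix}p&\sigma\\ \sigma&z\end{pmatrix}
\qquad\text{and}\qquad
A=\begin{pmatrix}p-1&\sigma\\ \sigma&z\end{pmatrix}
\]
for some $z$. Their eigenvalues $b_i$ and $a_i$ interlace as $a_1\leq b_1\leq a_2\leq b_2$. Let $\xi$ be the indicator of $[a_1,b_1]\cup[a_2,b_2]$, which is Krein's spectral shift function~\cite{K} for this pair, and put $\zeta=\xi-\mathbf 1_{[p-1,p]}$. For $k\geq1$,
\[
k\int s^{k-1}\zeta(s)\,ds=\tr B^k-\tr A^k-p^k+(p-1)^k.
\]
The cases $k=1,2,3$ give $\int\zeta=\int s\zeta=0$ and $\int s^2\zeta=\sigma^2$. As $0\leq\xi\leq1$, the measure $d\nu=(s-p)(s-p+1)\zeta(s)\,ds$ is nonnegative, and its mass is $\sigma^2$. Taking $k=m$ and using \eqref{eq:newton}, we obtain
\[
M_{C_m}(W)-p^m-(1-p)^m=m\int h_{m-3}(s,p,p-1)\,d\nu(s)\geq c_m(p)\,\sigma^2.
\]

Every triple $(p,\sigma,z)$ arises from a two-step kernel. Counting closed walks gives $\tr B^m=p^m+z^m+m\sigma^2h_{m-2}(z,p)+O(\sigma^4)$, and similarly for $A$. The left-hand side above is therefore $m\,h_{m-3}(z,p,p-1)\sigma^2+O(\sigma^4)$. Choosing $z$ to be the minimiser and letting $\sigma\to0$ proves optimality.

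The symmetry of $c_m$ holds because $k=m-3$ is even. The lower bound is clear for $k=0$, so let $k\geq2$. We use \eqref{eq:exp} and the identity $\EE(Z_1-t)_+^k=k!\,e^{-t}$ for $t\geq0$. If $z\geq-p$, then
\[
h_k(z,p,p-1)\geq\frac1{k!}\,\EE\big(pZ_2-pZ_1-(1-p)Z_3\big)_+^k=\frac{p^{k+1}}2.
\]
If $z<-p$, then $h_k(z,p,p-1)\geq\EE(pZ_1-pZ_2)_+^k/k!=p^k/2$. In both cases $m\,h_k(z,p,p-1)\geq mp^{m-2}/2$.
\end{proof}

For example, $c_5(p)=\frac54+10(p-\frac12)^2$. In general $c_m(1/2)=m2^{3-m}$, so the constant of Kim and Lee is optimal at density $1/2$.

\end{document}
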